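\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\tF}{\widetilde f}
\newcommand{\Ex}{\mathbb E}
\newcommand{\hx}{\hat x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting clique-saturating non-edges\\ above the spectral Tur\'an thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $K_{r+2}$-free graph $G$, let $f(G)$ be the number of non-edges whose addition creates a $K_{r+2}$. This number is zero on the Tur\'an graph $T_{n,r}$, and it jumps as soon as the spectral radius $\lambda(G)$ is large enough to force a $K_{r+1}$. We determine the jump for every $r\ge2$: the minimum of $f$ over $n$-vertex graphs with $\lambda(G)>\lambda(T_{n,r})$ is
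\[
\bigl(\sqrt{1+1/r}-1\bigr)(1-1/r)^2n^2+O_r(n),
\]
and the extremal graph is unique up to $o(n^2)$ edges. The case $r=2$ proves a conjecture of Li. For all sufficiently large $r$, we also find the sharp constant above Nikiforov's threshold $\lambda(G)^2=2(1-1/r)e(G)$, and further above it. This extends Li's theorem on Nosal graphs from $K_4$ to all large cliques. Both proofs start from a fractional clique packing weighted by the Perron vector.
\end{abstract}

\section{Introduction}

Throughout the paper, $r\ge2$ and $\theta=1-1/r$. A non-edge $uv$ of a $K_{r+2}$-free graph $G$ is \emph{saturating} if $G+uv$ contains $K_{r+2}$, and $f(G)$ is the number of saturating non-edges. The $r$-partite Tur\'an graph $T_{n,r}$ has none. For $r=2$, Erd\H{o}s and Tuza (see~\cite{E}) showed that one edge more than $e(T_{n,2})$ forces quadratically many, and Balogh and Liu~\cite{BL} found the optimal constant $2/33$. He, Ma, Ma and Ye~\cite{HMMY} proved that for every $r$, the minimum of $f$ over graphs with $n$ vertices and $e(T_{n,r})+1$ edges is
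\begin{equation}\label{e-hmmy}
\Bigl(\frac{2\theta^2}{4r+\theta^2}+o(1)\Bigr)n^2 .
\end{equation}

Tur\'an's theorem has two standard spectral forms. Let $\lambda(G)$ be the largest adjacency eigenvalue of a graph with $n$ vertices and $m$ edges. Nikiforov~\cite{N07,N02} proved that each of the conditions
\[
\lambda(G)>\lambda(T_{n,r}),\qquad\qquad \lambda(G)^2>2\theta m
\]
forces a copy of $K_{r+1}$. We call their boundaries the \emph{spectral Tur\'an threshold} and the \emph{Nikiforov threshold}.

Li~\cite{Li} began the study of $f$ at these thresholds, with $r=2$. At the Nikiforov threshold he showed that the minimum of $f$ is $m/9+O(\sqrt m)$. At the spectral Tur\'an threshold he placed it asymptotically between $\frac1{36}n^2$ and $\frac{\sqrt6-2}{8}n^2$, and he conjectured that the upper bound is correct. He also asked for the extremal graphs, and he posed both problems for larger cliques. We solve the problem at the spectral Tur\'an threshold for every $r$, and the problem at the Nikiforov threshold for every large $r$.

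\subsection{Main results}

Following~\cite{Li}, we put $\tF(G)=f(G)+q(G)/2$, where $q(G)$ is the number of vertices in copies of $K_{r+1}$. Let
\[
\gamma=\sqrt{1+1/r}-1,\qquad \zeta_0=\sqrt{1+\gamma}.
\]
Note that $r\gamma(\gamma+2)=1$ and $1/\gamma=r+\sqrt{r^2+r}>2r+\frac14$.

\begin{theorem}\label{thm-1}
Let $r\ge2$. Every $K_{r+2}$-free graph $G$ on $n$ vertices with $\lambda(G)>\theta n$ satisfies
\[
\tF(G)>\gamma\,\lambda(G)^2 .
\]
Moreover, the minimum of $f(G)$ over all $K_{r+2}$-free graphs on $n$ vertices with $\lambda(G)>\lambda(T_{n,r})$ is $\gamma\theta^2n^2+O_r(n)$.
\end{theorem}

For $r=2$ we have $\gamma\theta^2=(\sqrt6-2)/8$, so Li's conjecture holds. For every $r$, the constant $\gamma\theta^2$ is smaller than the constant in~\eqref{e-hmmy}.

\medskip\noindent
\textbf{The extremal graphs.} Let $H_r$ be the graph on $v_0,\dots,v_r,u_1,\dots,u_r$ whose only non-edges are $u_iv_i$ and $u_iv_0$ for $1\le i\le r$. The constructions in~\cite{BL,HMMY,Li} are blow-ups of $H_r$, and we denote the classes of such a blow-up by $V_i$ and $U_i$. For large $n$, let $G_{n,r}$ be the following blow-up on $n$ vertices. Each of $V_1,\dots,V_r$ has $\lceil\theta n/(r\zeta_0)\rceil$ vertices, $|V_0|$ is the least integer greater than $\gamma\theta n/\zeta_0$ and congruent to $n$ modulo $r$, and $U_1,\dots,U_r$ have equal sizes.

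\begin{theorem}\label{thm-2}
Fix $r\ge2$. If a $K_{r+2}$-free graph $G$ on $n$ vertices satisfies $\lambda(G)>\lambda(T_{n,r})$ and $f(G)\le(\gamma\theta^2+o(1))n^2$, then $G$ can be obtained from $G_{n,r}$ by adding and deleting $o(n^2)$ edges.
\end{theorem}

At the Nikiforov threshold, the constant is the value of a problem in two variables. For $\theta\le\rho<1-\frac1{r+1}$, put
\begin{equation}\label{e-beta}
\beta_r(\rho)=\inf\Bigl\{\frac{a^2}{2r}+\frac{b^2}2:\ a,b>0,\ a(\theta+b)<1,\ 2ab+\theta\Bigl(\frac1\theta-\frac{a^2b}{1-ab}\Bigr)^2<\frac1\rho\Bigr\}.
\end{equation}

\begin{theorem}\label{thm-3}
For each $\kappa\in[0,1)$ there is $r_0$ such that the following holds for $r\ge r_0$ and $\rho=1-\frac1{r+\kappa}$. Every $K_{r+2}$-free graph $G$ with $m$ edges and $\lambda(G)^2>2\rho m$ satisfies
\[
\tF(G)\ge\beta_r(\rho)\,\lambda(G)^2 .
\]
The minimum of $f(G)$ over these graphs is $(2\rho\beta_r(\rho)+o(1))m$ as $m\to\infty$.
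\end{theorem}

The value $\kappa=0$ gives the Nikiforov threshold, and by~\cite{N02} no $K_{r+2}$-free graph satisfies the hypothesis with $\kappa=1$. For each $r\ge r_0$ the constant is exact, not merely asymptotic in $r$. We do not compute $r_0$, and the cases $3\le r<r_0$ remain open.

\subsection{Related work}

Wang, Yang and Zheng~\cite{WYZ} extended~\eqref{e-hmmy} to all edge counts up to $e(T_{n,r+1})$, and Chen and He~\cite{CH} studied it under a minimum degree condition. The lower bounds in~\cite{BL,HMMY,WYZ} take a largest family of disjoint copies of $K_{r+1}$ and count separately the saturating non-edges that meet it and those that avoid it. A switching argument finds a copy for which one common neighborhood in the remaining graph is empty. Section~\ref{sub-pack} is a weighted version of their scheme, in which linear programming duality replaces the switching. The passage to squared Perron coordinates in Section~\ref{sec-nik} comes from Nikiforov~\cite{N02}, and Li~\cite{Li} first applied it to saturating non-edges.

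\subsection{Proof overview and organization}

\noindent\textbf{Proof overview.}
The spectral radius counts edges with Perron weights, while $f$ counts pairs without them. We pack $(r+1)$-cliques fractionally with the Perron weights as capacities. This bounds the spectral radius in terms of a weighted number $W$ of saturating pairs. The main step, Lemma~\ref{lem-key}, bounds $W$ by the unweighted count plus the squared deviation of the Perron vector from a constant. Its proof matches the vertices of two random cliques of the packing. The condition $\lambda(G)>\theta n$ cancels the deviation term, and an inequality in one variable remains.

The Nikiforov condition gives no such cancellation. We instead optimize the vertex weights of a counterexample, which yields an equation at every vertex. For large $r$, the packing determines the graph approximately. The vertex equations then exclude all exceptional vertices and edges, and a last step balances the classes.

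\medskip\noindent\textbf{Organization.}
Section~\ref{sec-pre} sets up the packing. Section~\ref{sec-tur} proves the lower bound in Theorem~\ref{thm-1}, and Theorem~\ref{thm-2}. Section~\ref{sec-nik} proves the lower bound in Theorem~\ref{thm-3}. Section~\ref{sec-up} gives the upper bounds, and Section~\ref{sec-con} lists open problems.

\section{Pages and fractional packings}\label{sec-pre}

Let $G$ be $K_{r+2}$-free with adjacency matrix $A$. For vertices $u,v$, possibly equal, put $S_{uv}=1$ if $N(u)\cap N(v)$ contains an $r$-clique, and $S_{uv}=0$ otherwise. If $S_{uv}=1$, then $u$ and $v$ are nonadjacent.

For a weighting $x\ge0$ of the vertices, $x(X)$ is the weight of a set $X$ and $|x|$ is the total weight. A pair $(u,v)$ has weight $x_ux_v$. Put
\[
E=x^{T}Ax,\qquad F=x^{T}Sx,
\]
and let $\lambda(x)$ be the largest eigenvalue of $A\operatorname{diag}(x)$. The constant weighting $1$ has $E=2m$, $F=2\tF(G)$ and $\lambda(x)=\lambda(G)$. For a vector $z\ge0$, we write
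\[
y_v=x_vz_v,\qquad N=\sum_vx_vz_v^2 .
\]
Then $y^TAy\le\lambda(x)N$. Equality holds if $z$ is a \emph{Perron vector}, that is, if $Ay=\lambda(x)z$. We also use the Motzkin--Straus theorem~\cite{MS}: if the support of $y\ge0$ contains no $K_{k+1}$, then $y^TAy\le(1-1/k)|y|^2$.

\subsection{Where the constants come from}

The graph $H_r-v_0$ is $r$-partite, so $v_0\cdots v_r$ is the only $(r+1)$-clique of $H_r$. Hence $H_r$ is $K_{r+2}$-free and $F=\sum_{i=0}^rx_{v_i}^2$. With $Y_i=y_{v_i}+y_{u_i}$, every vector $y$ on $H_r$ satisfies
\begin{equation}\label{e-H}
y^TAy=2y_{v_0}\sum_{i=1}^ry_{v_i}+\Bigl(\sum_{i=1}^rY_i\Bigr)^2-\sum_{i=1}^rY_i^2 .
\end{equation}
A positive weighting of $H_r$ is \emph{balanced} if $v_0$ has weight $b$, every other $v_i$ has weight $a/r$, and the $u_i$ have equal weights. Then $F=a^2/r+b^2$.

\begin{proposition}\label{prop-H}
{\rm(i)} Let $x$ be balanced with $|x|=1/\theta$, and let $z$ equal $a+b$ at $v_0$, $(a+b)/a$ at the other $v_i$, and $1$ at the $u_i$. Then
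\[
y^TAy-N=b(a+b)\Bigl(a+b-\frac1a\Bigr).
\]
{\rm(ii)} The infimum of $F/(2\lambda(x)^2)$ over balanced weightings with $\lambda(x)^2>\rho E$ is $\beta_r(\rho)$.
\end{proposition}

\begin{proof}
In (i) we have $\sum Y_i=1/\theta$, so $y^TAy=1/\theta+2b(a+b)^2$. Also $N=1/\theta+b(a+b)/a+b(a+b)^2$.

In (ii), scale so that $\lambda(x)=1$, and let the Perron vector equal $1$ on $v_1,\dots,v_r$. The eigenvalue equations give $z_{v_0}=a$ and $z_{u_i}=1-ab$, and they say that the $u_i$ have total weight $1/\theta-a/(1-ab)$. These numbers are all positive exactly when $a(\theta+b)<1$. Conversely, every such pair $(a,b)$ gives a positive eigenvector with eigenvalue $1$. By~\eqref{e-H}, the last constraint in~\eqref{e-beta} reads $E<1/\rho$.
\end{proof}

By (i), the inequality $a(a+b)>1$ implies $\lambda(x)>\theta|x|$. On the curve $a(a+b)=1$ we have $F=(1+1/r)a^2+a^{-2}-2$. Its minimum is $2\gamma$, attained at $a=1/\zeta_0$ and $b=\gamma/\zeta_0$.

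\subsection{The packing}\label{sub-pack}

Let $K$ be an $(r+1)$-clique of $G$. The \emph{page} of $K$ at $v\in K$ is the set $P_v=P_v(K)$ of vertices adjacent to all of $K-v$. It contains $v$. Since $G$ is $K_{r+2}$-free, the $r+1$ pages are independent and pairwise disjoint, and $S_{uu'}=1$ whenever $u,u'$ lie in the same page. A vertex in a page has $r$ neighbors in $K$, and any other vertex has at most $r-1$.

Suppose that $G$ contains an $(r+1)$-clique, and let $y>0$. Give nonnegative masses to the $(r+1)$-cliques so that the cliques through each vertex $v$ have total mass at most $y_v$, and so that the total mass $\tau$ is maximal. From now on, $K$ is a random clique, chosen with probability proportional to its mass. Put
\[
D_v=\tau\Pr(v\in K),\qquad R=y-D\ge0 .
\]
Then $|D|=(r+1)\tau$, the support of $R$ contains no $(r+1)$-clique, and $D(X)\le\tau$ for every independent set $X$.

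Fix an optimal solution $\omega\ge0$ of the dual linear program. Every $(r+1)$-clique has $\omega$-weight at least $1$. By complementary slackness, $\omega(K)=1$, and $\omega_u=0$ whenever $R_u>0$. Call a vertex $v$ \emph{tight} if $\omega_v>0$.

\begin{lemma}\label{lem-tight}
The clique $K$ contains a tight vertex. If $v\in K$ is tight, then every vertex of $P_v$ is tight, and $R(P_v)=0$.
\end{lemma}

\begin{proof}
The first claim follows from $\omega(K)=1$. If $u\in P_v$, then $K-v+u$ is a clique, so $\omega_u\ge\omega_v$.
\end{proof}

When we write $K=\{v_0,\dots,v_r\}$ with pages $P_0,\dots,P_r$, we always take $v_0$ tight. Let $\ell=\ell(K)$ be the $y$-weight of the vertices with at most $r-2$ neighbors in $K$, and put
\[
W=\tau\,\Ex\sum_{v\in K}(2R+D)(P_v),\qquad
\sigma=\sigma(K)=\sum_{v\in K}\bigl((Sy)_v-y(P_v)\bigr).
\]

\begin{lemma}\label{lem-pack}
We have
\begin{align}
y^TAy&\le\theta(|y|-\tau)^2+(r-1)\tau^2+W-\tau\,\Ex\ell,\label{e-A}\\
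y^TSy&\ge\Ex\sum_{v\in K}R(P_v)^2+W+\tau\,\Ex\sigma.\label{e-S}
\end{align}
\end{lemma}

\begin{proof}
Write $y^TAy=R^TAR+(2R+D)^TAD$. The first term is at most $\theta|R|^2$. Since $2R+D\ge y$, the second term satisfies
\[
\tau\,\Ex\sum_u(2R_u+D_u)\,|N(u)\cap K|\le(r-1)\tau\bigl(2|R|+(r+1)\tau\bigr)+W-\tau\,\Ex\ell .
\]
Now~\eqref{e-A} follows from $|y|-\tau=|R|+r\tau$. Split $y^TSy$ in the same way. For every $K$ we have $R^TSR\ge\sum_{v\in K}R(P_v)^2$. In $(2R+D)^TSD=\tau\Ex\sum_{v\in K}\sum_uS_{uv}(2R_u+D_u)$, the terms with $u\in P_v$ give $W$, and the others give at least $\tau\Ex\sigma$.
\end{proof}

\section{The spectral Tur\'an threshold}\label{sec-tur}

\subsection{Comparing two cliques}

Let $x,z>0$ be arbitrary, and take the packing for $y=(x_vz_v)$. Put $Z_\mu=\sum_vx_v(z_v-\mu)^2$ and $\psi(\xi)=\xi+1/\xi-2\ge0$, and write $s_+=\max\{s,0\}$.

\begin{lemma}\label{lem-key}
For $0<t\le(1+\tau/2)^2$, put
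\[
C_0=\sup_{\xi>0}\bigl(\tau^2(1-t\xi^2)_+-\tau\psi(\xi)\bigr),\qquad
C_1=\frac{\tau^2(\tau+2)^2}{4t}-\tau^2 .
\]
Then $0\le C_0\le C_1$ and $W\le Z_1+tF+C_0+rC_1$.
\end{lemma}

\begin{proof}
Put $\xi_v=1/z_v$, so that $x_v=\xi_vy_v$ and $Z_1=\sum_vy_v\psi(\xi_v)$. Put $b=(\tau+2)/(2t)$. Then $tb^2\ge1$, $C_1=\tau^2(tb^2-1)$ and
\begin{equation}\label{e-psi}
\psi(\xi)=2\tau-2t\tau b\,\xi+\chi(\xi),\qquad\text{where}\quad\chi(\xi)=\frac{((1+\tau)\xi-1)^2}{\xi}.
\end{equation}

\emph{Step 1: eliminating $R$.} Let $K'$ be an independent copy of $K$, and put $X_v=\sum_{u\in P_v}\xi_uR_u$ for $v\in K$. Splitting $y=R+D$ gives
\begin{align*}
F&\ge\Ex\sum_{v\in K}(X_v^2+2\tau\xi_vX_v)+\tau^2\,\Ex\sum_{v\in K,\,v'\in K'}S_{vv'}\xi_v\xi_{v'},\\
Z_1&\ge\Ex\sum_{v\in K}\Bigl(\tau\psi(\xi_v)+\sum_{u\in P_v}R_u\psi(\xi_u)\Bigr).
\end{align*}
The terms of $W-Z_1-tF$ that involve $R$ on $P_v$ vanish if $v$ is tight. In general, \eqref{e-psi} bounds them by
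\[
\sum_{u\in P_v}R_u\bigl(2\tau-\psi(\xi_u)\bigr)-t(X_v^2+2\tau\xi_vX_v)\le2t\tau(b-\xi_v)X_v-tX_v^2\le t\tau^2(b-\xi_v)_+^2 .
\]
For a tight vertex $v$, put $\phi_v=-\tau\psi(\xi_v)$ and $C(v)=C_0$. For any other vertex, put $\phi_v=t\tau^2(b-\xi_v)_+^2-\tau\psi(\xi_v)$ and $C(v)=C_1$.

For $v\in K$ and $v'\in K'$, let $k_{vv'}$ count how many of the relations $v'\in P_v(K)$ and $v\in P_{v'}(K')$ hold. Call $(v,v')$ a \emph{single link} if $k_{vv'}=1$ and a \emph{double link} if $k_{vv'}=2$. Every link has $S_{vv'}=1$, and by symmetry $\Ex\sum_vD(P_v)=\frac\tau2\Ex\sum k_{vv'}$. Therefore
\begin{equation}\label{e-two}
2(W-Z_1-tF)\le\Ex\Bigl[\sum_{v\in K}\phi_v+\sum_{v'\in K'}\phi_{v'}+\tau^2\sum_{\text{links}}\bigl(k_{vv'}-2t\xi_v\xi_{v'}\bigr)\Bigr].
\end{equation}

\emph{Step 2: two local inequalities.} We claim that for every vertex $v$, and for every double link $(v,v')$,
\begin{align}
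\phi_v+\tau^2(1-t\xi_v^2)_+&\le C(v),\label{e-a}\\
\phi_v+\phi_{v'}+2\tau^2(1-t\xi_v\xi_{v'})&\le C(v)+C(v').\label{e-b}
\end{align}
Write $\xi=\xi_v$ and $\xi'=\xi_{v'}$. For a tight vertex, \eqref{e-a} is the definition of $C_0$. Let $v$ be not tight. If $t\xi^2\le1$, then $\xi\le b$, and by~\eqref{e-psi} the left side equals $C_1-\tau\chi(\xi)$. If $t\xi^2>1$, it is at most $\tau^2(b\sqrt t-1)^2\le C_1$. This holds for every $\xi>0$, so it also shows that $C_0\le C_1$. Taking $\xi=1$ gives $C_0\ge0$.

By Lemma~\ref{lem-tight}, the ends of a double link are both tight or both not tight. In the first case, \eqref{e-b} follows from $\psi(\xi)+\psi(\xi')\ge2\psi(\sqrt{\xi\xi'})$. In the second case, by~\eqref{e-psi}, it is equivalent to $t\tau Q\le\chi(\xi)+\chi(\xi')$, where
\[
Q=(b-\xi)_+^2+(b-\xi')_+^2-2(b-\xi)(b-\xi').
\]
The Cauchy--Schwarz inequality gives $\chi(\xi)+\chi(\xi')\ge(1+\tau)^2(\xi-\xi')^2/(\xi+\xi')$, and $(1+\tau)^2=2t\tau b+1$. So it suffices to prove
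\[
(\xi+\xi')Q\le2b(\xi-\xi')^2 .
\]
If $\xi,\xi'\le b$, then $Q=(\xi-\xi')^2$. If $\xi,\xi'\ge b$, then $Q\le0$. Otherwise, say $\xi=b-g$ and $\xi'=b+h$ with $0<g<b$ and $h>0$. Then $Q=g^2+2gh$, and the right side exceeds the left by $2(b-g)h^2+g^2(g+h)$. This proves~\eqref{e-b}.

\emph{Step 3: summation.} The links form a matching between $K$ and $K'$. Indeed, a vertex $v\in K$ in two links has two non-neighbors in $K'$, so it lies in no page of $K'$. Both of its partners then lie in the independent set $P_v(K)$, which is impossible.

Apply~\eqref{e-b} to the double links and~\eqref{e-a} to all remaining vertices. This covers the single links, because
\begin{equation}\label{e-single}
1-2t\xi\xi'\le(1-t\xi^2)_++(1-t\xi'^2)_+-t\xi\xi'.
\end{equation}
So the bracket in~\eqref{e-two} is at most $\sum_KC(v)+\sum_{K'}C(v')$. Each clique has a tight vertex, so this is at most $2(C_0+rC_1)$.
\end{proof}

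If $t=(1+\tau/2)^2$, then $C_0=C_1=0$. Applying this case to the vector $z/\mu$, we get
\begin{equation}\label{e-mu}
W\le Z_\mu+(\mu+\tau/2)^2F\qquad\text{for every }\mu>0 .
\end{equation}

\subsection{The lower bound}

Let $G$ be $K_{r+2}$-free on $n$ vertices with $\lambda=\lambda(G)>\lambda(T_{n,r})$. Since $\lambda(T_{n,r})\le\theta n$, this includes the case $\lambda>\theta n$. Give every vertex the weight $x_v=1/\lambda$, so that $\lambda(x)=1$ and $F=2\tF(G)/\lambda^2$. Put $\eta=|x|-1/\theta$.

Let $z$ be a Perron vector supported on one component. This component contains $K_{r+1}$ by~\cite{N07}, and we take the packing inside it. The other vertices only increase $Z_\mu$ and $F$, so Lemma~\ref{lem-key} and~\eqref{e-mu} remain valid. Scale $z$ so that $|y|-\tau=1/\theta$. Then $(r+1)\tau\le|y|$ gives $\tau\le1/(r-1)$. Since $Z_\mu=N-2\mu|y|+\mu^2|x|$ and $N=y^TAy$, inequality~\eqref{e-A} becomes
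\begin{equation}\label{e-Z}
Z_\mu\le W+(r-1)\tau^2-2\mu\tau+\frac{(\mu-1)^2}{\theta}+\mu^2\eta-\tau\,\Ex\ell .
\end{equation}

\begin{proposition}\label{prop-F}
If $\tau\le2\gamma$, then with $\zeta=\sqrt{1+\tau^2/\gamma}$ and $t=\tau\zeta/(2\gamma)$,
\[
F\ge2\gamma+\frac{2(\tau-\gamma)^2}{(\gamma+2)\zeta^2}-\frac\eta t .
\]
If $\tau\ge2\gamma$, then $F\ge2\gamma+c_r-\eta_+$, where $c_r>0$ depends only on $r$.
\end{proposition}

\begin{proof}
Let $\tau\le2\gamma$. Then $t\le\zeta\le\sqrt{1+2\tau}<(1+\tau/2)^2$, so Lemma~\ref{lem-key} applies. From $\psi(\xi)\ge2(\zeta-1)-(\zeta^2-1)\xi$ we obtain
\[
\tau\psi(\xi)+t\tau^2\xi^2\ge h:=2\tau(\zeta-1)-\frac{\tau^4}{4\gamma^2t}.
\]
Here $h=\frac{\tau^3}{\gamma}\cdot\frac{3\zeta-1}{2\zeta(\zeta+1)}\le\frac{\tau^3}{2\gamma}\le\tau^2$, and hence $C_0\le\tau^2-h$. Adding Lemma~\ref{lem-key} to~\eqref{e-Z} with $\mu=1$ gives
\[
tF\ge2\tau\zeta-\frac{\tau^2}{4\gamma^2t}\bigl(\tau^2+r\gamma^2(\tau+2)^2\bigr)-\eta .
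\]
Since $r\gamma^2=\gamma/(\gamma+2)$, we have
\[
\tau^2+r\gamma^2(\tau+2)^2=2\gamma\zeta^2-\frac{2(\tau-\gamma)^2}{\gamma+2}.
\]
Dividing by $t$ proves the first claim.

Now let $\tau\ge2\gamma$. By~\eqref{e-mu} and~\eqref{e-Z}, we have $(\mu+\tau/2)^2(F-2\gamma)\ge g(\tau)-\mu^2\eta$, where
\[
g(\tau)=2\mu\tau-(r-1)\tau^2-\frac{(\mu-1)^2}\theta-2\gamma\Bigl(\mu+\frac\tau2\Bigr)^2 .
\]
It suffices to choose $\mu$ so that the concave function $g$ is positive on $[2\gamma,\frac1{r-1}]$. For $r\ge3$ take $\mu=1$. Since $1/\gamma>2r+\frac14$,
\[
g(2\gamma)=2\gamma(r-1)\Bigl(\frac1r-2\gamma\Bigr)>0,\qquad
g\Bigl(\frac1{r-1}\Bigr)=\frac\gamma{r-1}\Bigl(\frac1\gamma-2r-\frac1{2(r-1)}\Bigr)>0 .
\]
For $r=2$ take $\mu=1.03$. Then $0.44<2\gamma<0.45$, so $g(0.44)>0.711-0.704$ and $g(1)>1.058-1.054$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm-1}]
If $\lambda>\theta n$, then $\eta<0$, and Proposition~\ref{prop-F} gives $F>2\gamma$. This is the first assertion.

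In general, $\lambda>2e(T_{n,r})/n\ge\theta n-r/(4n)$, so $\eta_+=O_r(n^{-2})$. We claim that $\tau=\Omega_r(1/n)$. Take an $(r+1)$-clique in the support of $z$, and let $v$ be its vertex with least $z_v$. Then $\tau\ge z_v/\lambda$, which suffices if $z_v\ge1/2$. Otherwise, \eqref{e-Z} and $|y|\le3$ give
\[
\frac1{4\lambda}\le Z_1\le W+\eta\le6\tau+\eta .
\]
This proves the claim. Proposition~\ref{prop-F} now yields $F\ge2\gamma-O_r(1/n)$. As $q(G)\le n$, we conclude that $f(G)\ge\gamma\theta^2n^2-O_r(n)$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Let $n\to\infty$. We have $F\le2\gamma+o(1)$ and $\eta_+/\tau=o(1)$. Proposition~\ref{prop-F} forces $\tau\to\gamma$, $t\to\zeta_0/2$ and $\eta\to0$. Moreover, the total loss in its proof is $o(1)$. Thus $\Ex\ell=o(1)$, and the expected loss in Step~3 of Lemma~\ref{lem-key} is $o(1)$.

Take $\tau=\gamma$ and $t=\zeta_0/2$, and put $\xi^*=1/\zeta_0$ at tight vertices and $\xi^*=1/\zeta_0^2$ at the others. The computations above show that~\eqref{e-a} and~\eqref{e-b} are equalities only when all their variables equal $\xi^*$. Their losses are bounded away from zero outside any neighborhood of that point. Since $t\xi^{*2}<1$, a vertex in no link causes a loss bounded away from zero. By~\eqref{e-single}, so does a single link. Hence, with probability $1-o(1)$, the clique $K$ satisfies $\ell=o(1)$, and every $v\in K$ satisfies $D(P_v)=\gamma+o(1)$ and $z_v=1/\xi^*+o(1)$.

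The random variable whose mean defines $W$ is bounded. We can therefore fix such a clique $K=\{v_0,\dots,v_r\}$ with
$W\le2\gamma\sum_{i\ge1}y(P_i)-(r-1)\gamma^2+o(1)$. Note that $y(P_0)=\gamma+o(1)$. Let $z^*$ equal $\zeta_0$ on $P_0$, $\zeta_0^2$ on the other pages, and $1$ elsewhere. Substituting
\[
(z-1)^2=(z-z^*)^2+2(z^*-1)z-(z^{*2}-1)
\]
into~\eqref{e-Z} with $\mu=1$, we get
\[
\sum_vx_v(z_v-z_v^*)^2+2\gamma\zeta_0\le\gamma\,x(P_0)+\frac1r\sum_{i=1}^rx(P_i)+o(1).
\]
Now $\gamma^2+1/r=2\gamma\zeta_0^2$ and $\sum_{i\ge0}x(P_i)^2\le F\le2\gamma+o(1)$. By the Cauchy--Schwarz inequality, the right side is at most $2\gamma\zeta_0+o(1)$. It follows that
\[
\sum_vx_v(z_v-z_v^*)^2\to0,\qquad x(P_0)\to\frac\gamma{\zeta_0},\qquad x(P_i)\to\frac1{r\zeta_0}\quad(i\ge1),
\]
and that all but $o(n^2)$ saturating non-edges lie inside pages. For $i\ge1$ we have $y(P_i)\to\zeta_0/r>\gamma$, so $v_i$ is not tight.

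Outside the pages, the $x$-weight and $y$-weight of any set differ by $o(1)$. Since $y(N(v_0))=z_{v_0}=\sum_{i\ge1}y(P_i)+o(1)$, the vertex $v_0$ has $o(n)$ neighbors there. Let $U_j$ be the set of vertices whose non-neighbors in $K$ are exactly $v_0$ and $v_j$. As $\ell=o(1)$, the pages and the sets $U_j$ cover all but $o(n)$ vertices. Also $y(U_j)=|y|-y(P_j)-z_{v_j}+o(1)$, so the $U_j$ have equal sizes up to $o(n)$.

If two vertices of $U_j$ have a common neighbor $w\in P_0\cup P_j\cup U_j$, then they form a saturating non-edge, witnessed by $K-v_0-v_j+w$. There are $o(n^2)$ such pairs. By convexity, only $o(n^2)$ edges join $U_j$ to $P_0\cup P_j\cup U_j$. So all but $o(n^2)$ edges of $G$ belong to the blow-up of $H_r$ with classes $P_i,U_j$, whose sizes agree with those of $G_{n,r}$ up to $o(n)$.

Finally, put $y^*_v=x_vz^*_v$. The form $y^{*T}Ay^*$ equals $N+o(1)$ for $G$, because $y^TAy=N$. It also equals $N+o(1)$ for this blow-up, by Proposition~\ref{prop-H}(i). Since $z^*\ge1$, the graph $G$ misses only $o(n^2)$ edges of the blow-up.
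\end{proof}

\section{The Nikiforov threshold}\label{sec-nik}

Fix $\kappa\in[0,1)$, and write $\beta=\beta_r(\rho)$. Until Section~\ref{sub-q}, all asymptotics are as $r\to\infty$ and are uniform over vertices and pages. Let $c\in[\frac12,1)$ satisfy $c^2(2c-1)=\kappa$, and put $\Phi=3c^2-2c$.

Take $b=c/r$ and $a=1+(c^2-c+\varepsilon)/r$ in~\eqref{e-beta}, with $\varepsilon>0$ small and fixed. Then $a(\theta+b)<1$ for large $r$. The two sides of the last constraint are $1/\theta-(\kappa+2c\varepsilon)/r^2+O(r^{-3})$ and $1/\theta-\kappa/r^2+O(r^{-3})$, so it holds as well. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{e-bup}
2r^2\beta\le r+\Phi+o(1).
\end{equation}
Suppose that for arbitrarily large $r$, some $K_{r+2}$-free graph $G$ has $\lambda(G)^2>2\rho\,e(G)$ and $\tF(G)<\beta\lambda(G)^2$. We derive a contradiction.

\subsection{An equation at every vertex}

The constant weighting $x^0=r/\lambda(G)$ has $\lambda(x^0)=r$, $E(x^0)<r^2/\rho$ and $F(x^0)<2r^2\beta$. Choose $0<\varepsilon_0\le1/r$ with $E_0:=E(x^0)+2\varepsilon_0|x^0|<r^2/\rho$. Let $x\ge0$ minimize $F+E+2\varepsilon_0|x|$ on the compact set given by
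\[
\lambda(x)\ge r,\qquad E+2\varepsilon_0|x|\le E_0 .
\]
By minimality, $\lambda(x)=r$ and the support of $x$ is connected. We discard the vertices of weight zero but keep the entries of $S$. Section~\ref{sub-pack} still applies, since extra entries of $S$ do not affect its arguments. By~\eqref{e-bup},
\begin{equation}\label{e-FE}
F+E<2r^2\beta+r^2/\rho\le r^2+2r+1+\Phi-\kappa+o(1).
\end{equation}

Let $M$ be the matrix with entries $1-A_{uv}$, so that $S\le M$. Put $d=Ax$, $\bar d=Mx$ and $s=Sx$, and let $z>0$ be the Perron vector. The eigenvalue $\lambda(x)$ is simple, with $\partial\lambda/\partial x_v=rz_v^2/N$. The Fritz John conditions give multipliers $a_0,a_1,a_2\ge0$, not all zero, such that
$a_0s_v+(a_0+a_1)(d_v+\varepsilon_0)=a_2z_v^2$ for all $v$. Both $a_2$ and $a_0+a_1$ must be positive. After scaling $z$, we have
\begin{equation}\label{e-kkt}
rz_v^2=d_v+\varepsilon_0+ts_v\quad\text{for all }v,\qquad t=\frac{a_0}{a_0+a_1}\in[0,1].
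\end{equation}
If $t<1$, then $a_1>0$ and the second constraint is an equality. Comparing $x$ with $x^0$, we see that
\begin{equation}\label{e-active}
t<1\quad\Longrightarrow\quad F<2r^2\beta .
\end{equation}

\begin{lemma}\label{lem-reg}
We have $E=r^2+r+O(1)$, $N=r+O(1)$ and $|x|=r+1+O(1/r)$. There is a number $\delta$ such that every vertex satisfies
\[
z_v=1+O(1/r),\qquad s_v\le\bar d_v=O(1),\qquad\bar d_v+ts_v=\delta+O(1/r).
\]
\end{lemma}

\begin{proof}
Put $\pi_v=x_vz_v^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e-cs}
\pi^TA\pi\ge(y^TAy)^2/E=r^2N^2/E .
\end{equation}
The left side is at most $\frac r{r+1}N^2$, so $E\ge r^2+r$. Since $r^2/\rho=r^2+r+O(1)$, we get the estimate for $E$ and $\varepsilon_0|x|=O(1)$. By~\eqref{e-FE}, $F\le r+O(1)$. Summing~\eqref{e-kkt} with weights $x_v$ gives $N=r+O(1)$. By~\eqref{e-cs}, $\pi^TM\pi\le N^2/r=O(r)$.

Let $z_*=\max z_v$ and $h_v=1-z_v/z_*$. From $rz_v^2\ge d_v\ge rz_v/z_*$ we get $z_v\ge1/z_*$, and so $y_v\le z_*\pi_v$. Hence
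\[
rz_*\le|y|=rz_v+(My)_v\le rz_v+z_*(M\pi)_v ,
\]
which gives $\sum_v\pi_vh_v\le\pi^TM\pi/r=O(1)$. Consequently,
\[
N^2\ge\pi^TA\pi\ge z_*^2\sum_{u,v}A_{uv}y_uy_v(1-h_u-h_v)=z_*^2\,r\,(N-O(1)).
\]
Thus $z_*\le1+O(1/r)$, and $z_v=1+O(1/r)$ for all $v$. It follows that $|y|=r+O(1)$ and
\[
\bar d_v=(My)_v+O(1/r)=|y|-rz_v+O(1/r)=O(1).
\]
Substitute $rz_v^2=2rz_v-r+O(1/r)$ and $d_v=|x|-\bar d_v$ into~\eqref{e-kkt}. This gives the last claim, with $\delta=2|y|-|x|-r$.

Finally, $r|y|=x^TAy$ says that $r$ is the $y$-weighted mean of $|x|-\bar d_v$. This differs by $O(1/r)$ from the $x$-weighted mean $E/|x|$. So $|x|=r+1+O(1/r)$.
\end{proof}

\subsection{The approximate structure}

Put $\hx=(r+1)\pi/N$. Then $|\hx|=r+1$ and $\hx_v=(1+O(1/r))x_v$. We apply Section~\ref{sub-pack} with $\hx$ in place of $y$.

\begin{lemma}\label{lem-clique}
We have $\hx^TM\hx=r+2-\kappa+o(1)$ and $\hx^TS\hx=r+\Phi+o(1)$. There is a clique $K=\{v_0,\dots,v_r\}$ with $\ell+\sigma=o(1)$ whose page weights $p_i=\hx(P_i)$ satisfy
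\[
p_0=c+o(1),\qquad\sum_{i=1}^r(p_i-1)=c^2-c+o(1),\qquad\sum_{i=1}^r(p_i-1)^2=o(1).
\]
\end{lemma}

\begin{proof}
Put $\hat F=\hx^TS\hx$ and $\Delta=\hx^TA\hx-\theta(r+1)^2$. By~\eqref{e-cs},
\[
\Delta\ge(r+1)^2(r^2/E-\theta)=r^2+r+1-E+O(1/r).
\]
Using $E<r^2/\rho$ and~\eqref{e-FE}, we obtain
\begin{equation}\label{e-D}
\Delta>\kappa,\qquad F-\Delta\le r+\Phi-\kappa+o(1).
\end{equation}
In particular, $G$ contains an $(r+1)$-clique, and $0<\tau\le1$. For the random clique $K$, put $a_i=\tau+R(P_i)$ and
\[
\alpha_1=\sum_{i=1}^r(a_i-1),\qquad\alpha_2=\sum_{i=1}^r(a_i-1)^2,\qquad g=\sum_{i=0}^r\bigl(\tau-D(P_i)\bigr).
\]
The terms of $g$ are nonnegative, and $\alpha_1\le1$ because $|R|=(r+1)(1-\tau)$. Since $R(P_0)=0$, Lemma~\ref{lem-pack} gives
\begin{align}
\Delta/\tau&\le\tau+\Ex(2\alpha_1-g-\ell)+2/r,\label{e-1}\\
\hat F&\ge r+\tau^2+\Ex(2\alpha_1+\alpha_2-\tau g+\tau\sigma).\label{e-2}
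\end{align}

We first show that $\hat F=F+o(1)$. By~\eqref{e-1}, $\Ex(\alpha_1-g)\ge-3$. So some clique has $\sum_ix(P_i)\ge r-O(1)$. For this clique,
\[
\Bigl(F-\sum_ix(P_i)^2\Bigr)+\sum_i\bigl(x(P_i)-1\bigr)^2=F-2\sum_ix(P_i)+r+1\le O(1),
\]
and both terms on the left are nonnegative. We have $s_v\ge x(P_i)$ on $P_i$, and the vertices outside the pages have weight $O(1)$. Hence $\sum_vx_v|s_v-1|=O(\sqrt r)$. The vector $h=\hx-x$ satisfies $|h_v|=O(x_v/r)$ and $\sum_vh_v=O(1/r)$. Therefore $\hat F-F=2\sum_vh_vs_v+h^TSh=O(r^{-1/2})$.

Now eliminate $\alpha_1$ from~\eqref{e-1} and~\eqref{e-2}, and use~\eqref{e-D} together with
\[
\frac\kappa\tau-\tau+\tau^2-\Phi=\frac{(\tau-c)^2(\tau+2c-1)}\tau\ge(\tau-c)^2 .
\]
The result is
\[
(\Delta-\kappa)\Bigl(\frac1\tau-1\Bigr)+(\tau-c)^2+\Ex\bigl(\alpha_2+\ell+(1-\tau)g+\tau\sigma\bigr)\le o(1).
\]
All terms are nonnegative. So $\tau\to c$, $\Delta\to\kappa$ and $\Ex(\alpha_2+\ell+g+\sigma)\to0$. This gives the estimate for $\hx^TM\hx=(r+1)^2/r-\Delta$. It also gives $\hat F\le r+\Phi+o(1)$ by~\eqref{e-D}, and $\Ex\alpha_1\ge c^2-c-o(1)$ by~\eqref{e-1}.

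Since $\alpha_1\le1$, Markov's inequality provides a clique with $\alpha_2+\ell+g+\sigma=o(1)$ and $\alpha_1\ge c^2-c-o(1)$. For this clique,
\[
r+\Phi+o(1)\ge\hat F\ge\sum_{i=0}^rp_i^2=r+c^2+2\alpha_1+o(1).
\]
So $\alpha_1=c^2-c+o(1)$, and the remaining claims follow.
\end{proof}

\subsection{The exact structure}

\begin{lemma}\label{lem-exact}
We have $t=c+o(1)$. The graph $G$ is a spanning subgraph of a blow-up of $H_r$ with classes $V_i,U_j$, where some $U_j$ may be empty, and $S_{ww'}=1$ whenever $w,w'$ lie in the same $V_i$. Moreover,
\[
x(V_0)\to c,\qquad\sum_{i=1}^r\bigl(x(V_i)-1\bigr)^2\to0,\qquad\sum_{j=1}^rx(U_j)\to1-c^2 .
\]
\end{lemma}

\begin{proof}
Fix the clique of Lemma~\ref{lem-clique}. In this proof all weights refer to $\hx$, which changes $\bar d_v$ and $s_v$ by $O(1/r)$. The set $B$ of vertices outside the pages has weight $1-c^2+o(1)$.

\emph{Step 1: the multiplier.} Averaging the equation of Lemma~\ref{lem-reg} gives $\delta=1+t+o(1)$. We have $s_{v_0}=c+o(1)$, since $\sigma=o(1)$. All non-neighbors of $v_0$ lie in $P_0\cup B$. So the equation at $v_0$ gives $1+t\le c+1-c^2+tc+o(1)$, that is, $t\le c+o(1)$.

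Call $u\in B$ \emph{good} if it has exactly two non-neighbors $v_i,v_j$ in $K$ and $S_{uv}=0$ for all $v\in K$. The other vertices of $B$ have weight at most $\ell+\sigma=o(1)$. If a good vertex $u$ had a neighbor $w\in P_j$, then the $r$-clique $K-v_i-v_j+w$ would give $S_{uv_i}=1$. Thus $u$ has no neighbor in $P_i\cup P_j$, and
\[
p_i+p_j\le\bar d_u\le1+t+o(1)\le1+c+o(1).
\]
As $c<1$, one index is $0$, and we call the other the \emph{type} of $u$. It also follows that $t=c+o(1)$, so
\begin{equation}\label{e-bal}
\bar d_v+cs_v=1+c+o(1)\qquad\text{for every vertex }v .
\end{equation}

\emph{Step 2: transversals.} Consider the ordered pairs inside pages, and those between a good vertex of type $j$ and $P_0\cup P_j$. They are nonadjacent, and their total weight is
\[
r+\Phi+2(1-c^2)(1+c)+o(1)=r+2-\kappa+o(1).
\]
This accounts for all but $o(1)$ of $\hx^TM\hx$. Together with~\eqref{e-bal}, it allows us to choose a positive $\varepsilon=o(1)$ with two properties. First, the nonadjacent pairs in distinct pages have weight less than $\varepsilon^2$. Second, every good vertex $u$ of type $j$ has $s_u\le\varepsilon$, and its non-neighbors outside $P_0\cup P_j$ have weight at most $\varepsilon$. The first property implies:
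\begin{itemize}
\item[(T)] Given subsets of distinct pages, each of weight at least $\varepsilon$, we can choose one vertex from each so that the chosen vertices form a clique.
\end{itemize}
Indeed, choose the vertices independently, with probabilities proportional to their weights. The expected number of nonadjacent pairs is less than $1$.

\emph{Step 3: the classes.} For a vertex $w$, put $I(w)=\{i:\hx(N(w)\cap P_i)<2\varepsilon\}$. This set is nonempty by (T), since $G$ is $K_{r+2}$-free. By~\eqref{e-bal}, it has at most one nonzero element. So the sets
\[
V_i=\{w:I(w)=\{i\}\},\qquad U_j=\{w:I(w)=\{0,j\}\}
\]
partition the vertices. We claim:
\begin{itemize}
\item[(N)] If $k\notin I(w)$, then the non-neighbors of $w$ in $P_k$ have weight $o(1)$.
\end{itemize}

If $w\in U_j$, then~\eqref{e-bal} shows that $s_w=o(1)$, and that its non-neighbors outside $P_0\cup P_j$ have weight $o(1)$.

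If $w\in V_i$, then the set $\{v\in P_i:S_{vw}=0\}$ has weight less than $\varepsilon$. Otherwise (T), applied to this set and the sets $N(w)\cap P_k$ with $k\ne i$, gives a contradiction. So $s_w\ge p_i-\varepsilon$. For $i\ge1$, (N) now follows from~\eqref{e-bal}.

Let $w\in V_0$, so that $\bar d_w\le1+c-c^2+o(1)$. Suppose that $w$ has a good neighbor $u$ of type $j$. By (T), there is a clique $w_1\cdots w_r$ with $w_k\in N(w)\cap P_k$, such that $S_{uw_j}=0$ and $u$ is adjacent to all $w_k$ with $k\ne j$. But $w$ and these $r-1$ vertices form an $r$-clique in $N(u)\cap N(w_j)$, a contradiction. So the non-neighbors of $w$ in $P_0\cup B$ have weight $1+c-c^2-o(1)$, and (N) follows.

A vertex $w\in P_i$ has $i\in I(w)$ and $s_w\ge p_i$, so $P_i\subseteq V_i$. Good vertices of type $j$ lie in $U_j$. Since $x_v=(1+O(1/r))\hx_v$, the three limits in the lemma follow.

\emph{Step 4: no wrong edges.} By (N) and (T), any $w,w'\in V_i$ have a common $r$-clique in the other pages. So $S_{ww'}=1$, and $V_i$ is independent.

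Suppose that $u\in U_j$ has a neighbor $w\in V_0\cup V_j$, and let $i$ be the element of $\{0,j\}\setminus I(w)$. By (N), (T) and $s_u=o(1)$, there is a clique consisting of a vertex $w_i\in N(w)\cap P_i$ with $S_{uw_i}=0$ and vertices $w_k\in N(u)\cap N(w)\cap P_k$ for $k\ne0,j$. Then $w$ and the $w_k$ form an $r$-clique in $N(u)\cap N(w_i)$, a contradiction. In particular, $v_j$ has no neighbor in $U_j$, and~\eqref{e-bal} at $v_j$ gives $\hx(U_j)=o(1)$.

Finally, suppose that $u,u'\in U_j$ are adjacent. Each is adjacent to almost all of $B$. So they have a good common neighbor $u''$ of some type $i\ne j$. Choose a clique of vertices $w_k\in N(u)\cap N(u')\cap P_k$ for $k\ne0,j$, such that $S_{u''w_i}=0$ and $u''$ is adjacent to all $w_k$ with $k\ne i$. These $r-2$ vertices together with $u,u'$ form an $r$-clique in $N(u'')\cap N(w_i)$, again a contradiction.
\end{proof}

\subsection{Balancing the classes}

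\begin{proof}[Proof of the inequality in Theorem~\ref{thm-3}]
For $1\le i\le r$, put $a_i=x(V_i)$, $X_i=x(V_i\cup U_i)$ and $Y_i=y(V_i\cup U_i)$. For a vector in $\mathbb R^r$, let $\|\cdot\|$ denote its Euclidean distance to the constant vectors. Lemma~\ref{lem-exact} and~\eqref{e-active} give
\[
x(V_0)^2+\sum_{i=1}^ra_i^2\le F<2r^2\beta .
\]
We turn $(G,x,y)$ into a balanced weighting of $H_r$ in three moves.

First, add all missing edges of the blow-up. Second, contract each class to a vertex, summing the $x$-weights and the $y$-weights. Then average both weights over $v_1,\dots,v_r$, and also over $u_1,\dots,u_r$. Third, move the $x$-weight $\mu/r$, with its share of the $y$-weight, from each $u_i$ to $v_i$, where
\[
\mu=\Bigl(r\sum a_i^2\Bigr)^{1/2}-\sum a_i=\Bigl(\frac12+o(1)\Bigr)\|a\|^2=o(1).
\]
The weights of the $u_i$ stay positive, since $c<1$. We mark the final quantities by primes. The choice of $\mu$ gives $F'=x(V_0)^2+\sum a_i^2<2r^2\beta$.

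Let $L$ be the total increase of $E$ in the first and third moves. By~\eqref{e-H}, $L\ge2\mu\,x(V_0)$, so $\|a\|^2=O(L)$. Since $z_v=1+O(1/r)$, these two moves raise $y^TAy$ by $(1+o(1))L$. By convexity, they do not raise $N=\sum y_v^2/x_v$.

By~\eqref{e-H}, the second move raises $E$ by $\|X\|^2$ and $y^TAy$ by $\|Y\|^2$. Let $z_V$ and $z_U$ be the $x$-weighted means of $z$ on $V=V_1\cup\dots\cup V_r$ and on $U=U_1\cup\dots\cup U_r$. This move lowers $N$ by at least
\[
\nu=\sum_{v\in V}x_v(z_v-z_V)^2+\sum_{v\in U}x_v(z_v-z_U)^2 .
\]
Initially $y^TAy=rN$. Therefore
\[
\Gamma:=y'^TA'y'-rN'\ge(1-o(1))L+\|Y\|^2+r\nu,\qquad E'-E=L+\|X\|^2 .
\]

Write $Y_i=z_UX_i+(z_V-z_U)a_i+e_i$. The Cauchy--Schwarz inequality gives $\sum e_i^2\le\nu\max X_i=O(\nu)$. Hence $z_U\|X\|\le\|Y\|+O(\|a\|/r+\sqrt\nu)$, and so
\[
\|X\|^2\le\tfrac32\|Y\|^2+O(L/r^2+\nu).
\]
For large $r$, this shows that $0\le E'-E\le\frac32\Gamma$. On the other hand, $\lambda(x')\ge r+\Gamma/N'\ge r+\Gamma/N$, and $N=r+O(1)$. Thus
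\[
\lambda(x')^2\ge r^2+\tfrac32\Gamma>\rho E',\qquad F'<2\beta\lambda(x')^2 .
\]
This contradicts Proposition~\ref{prop-H}(ii).
\end{proof}

\subsection{Removing the correction term}\label{sub-q}

\begin{proof}[Proof of the lower bound on $f$ in Theorem~\ref{thm-3}]
Now fix $r\ge r_0$ and let $m\to\infty$. We may assume that $f(G)=O(m)$, so every page has $O(\sqrt m)$ vertices. If $q(G)=o(m)$, the bound follows from the inequality just proved. Passing to a subsequence, suppose that $q(G)=\Omega(m)$.

Put $\varepsilon=1/(5r)$. Call a vertex \emph{small} if its degree is at most $m^{\varepsilon}$, and \emph{huge} if its degree is at least $m^{1-2\varepsilon}$. Let $G'$ arise from $G$ by deleting every edge that joins a small vertex to a vertex that is not huge. The spectral radius of any graph is at most the maximum of $\sqrt{d(u)d(v)}$ over its edges. Applying this to the deleted edges gives $\lambda(G')\ge\lambda(G)-o(\sqrt m)$. Deleting edges from a $K_{r+2}$-free graph creates no saturating non-edge, so $f(G')\le f(G)$.

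There are $o(m)$ vertices that are not small. The common neighborhoods of the $r$-cliques of huge vertices contain $O(m^{2r\varepsilon+1/2})=o(m)$ vertices in total. Any other vertex in an $(r+1)$-clique of $G$ loses an edge, and it lies in no $(r+1)$-clique of $G'$. Hence $q(G')=o(m)$ and $e(G')=m-\Omega(m)$. Thus $\lambda(G')^2>2\rho\,e(G')$, and
\[
f(G)\ge f(G')\ge\beta\lambda(G')^2-o(m)\ge(2\rho\beta-o(1))m.\qedhere
\]
\end{proof}

\section{The upper bounds}\label{sec-up}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-1}]
Since $\theta\zeta_0<1$, the graph $G_{n,r}$ is defined for large $n$. Its class sizes, divided by $\theta n$, form a balanced weighting with $|x|=1/\theta$, $a\ge1/\zeta_0$ and $a+b>\zeta_0$. By Proposition~\ref{prop-H}(i), $\lambda(G_{n,r})>\theta n\ge\lambda(T_{n,r})$. Also
\[
f(G_{n,r})\le\frac12\sum_{i=0}^r|V_i|^2=\frac{1/r+\gamma^2}{2\zeta_0^2}\theta^2n^2+O_r(n)=\gamma\theta^2n^2+O_r(n).\qedhere
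\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-3}]
Given $\varepsilon>0$, Proposition~\ref{prop-H}(ii) provides a balanced weighting with $\lambda(x)^2>\rho E$ and $F<2(\beta+\varepsilon)\lambda(x)^2$. By continuity and scaling, we may take its weights to be integers. Choose the least integer multiple of these weights whose blow-up $G$ has $\lambda(G)^2>2\rho m$. Then $\lambda(G)^2=2\rho m+O(\sqrt m)$, so $e(G)<m$ for large $m$. Add a disjoint matching to reach exactly $m$ edges. The new graph has $f\le(2\rho(\beta+\varepsilon)+o(1))m$.
\end{proof}

\section{Concluding remarks}\label{sec-con}

\noindent\textbf{Small cliques at the Nikiforov threshold.}
The upper bound in Theorem~\ref{thm-3} holds for every $r$. For $\rho=\theta$, the last constraint in~\eqref{e-beta} reads $2(1-ab)(a+ab-1)>\theta a^3b$. For $r=3,4,5$, the pairs $(a,b)=(0.9,0.163)$, $(0.93,0.119)$ and $(0.945,0.096)$ show that $\beta_r(\theta)$ is less than $0.1483$, $0.1152$ and $0.0940$, respectively. These values are below those of both families considered in~\cite{Li}, whose best values are $0.1522$, $0.1201$ and $0.0969$.

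The inequality of Theorem~\ref{thm-3} fails for $r=2$ and $\kappa=0$. The constraint forces $a(1+b)>1$, which gives $\beta_2(1/2)>1/9$, while Li's graphs attain $1/9$ with only one nonempty class $U_i$. We conjecture that $r=2$ is the only exception for $\kappa=0$.

\medskip\noindent\textbf{Further above the spectral Tur\'an threshold.}
It remains to find the minimum of $f$ under $\lambda(G)\ge\rho n$ for $\theta<\rho<1-\frac1{r+1}$, which would be a spectral form of~\cite{WYZ}. Inequality~\eqref{e-Z} holds in this whole range, but Lemma~\ref{lem-key} covers only $t\le(1+\tau/2)^2$. We expect balanced blow-ups of $H_r$ to be asymptotically extremal throughout.

\end{document}
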